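\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\setlist[enumerate]{topsep=2pt,label=(\roman*)}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tO}{\widetilde O}
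\newcommand{\tW}{\widetilde W}
\newcommand{\hY}{\widehat Y}
\DeclareMathOperator{\osc}{osc}

\title[Exact rates for vertex-reinforced random walks]{Exact rates of convergence for vertex-reinforced random walks on complete-like graphs and on traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact rate of convergence of the vertex-reinforced random walk, in discrete and in continuous time, on every complete-like graph $K_d\cup\partial K_d$ with $d\ge3$. This sharpens results of Limic and Volkov and of Qin and Tarr\`es. For $d\ge4$, the error in the occupation measure, multiplied by $n^{1/(d-1)}$, converges almost surely to a vector which has a density, and we expand the numbers of visits down to their Gaussian fluctuations. On a triangle with leaves the error is of exact order $n^{-1/2}\log n$. On the bare triangle it obeys a central limit theorem and a law of the iterated logarithm.

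We also find the exact rate on an arbitrary locally finite graph, on the event that the walk is trapped at a strictly stable equilibrium. On that event the random equilibrium has a density. In particular, so does the exponent of the five-site localization on $\ZZ$.
\end{abstract}
\maketitle

\section{General introduction}

\subsection{Definitions and main results}
Consider a connected, locally finite graph $G=(V,\sim)$ without loops. For a vector $v$ indexed by vertices and $R\subset V$, put
$$v(R):=\sum_{i\in R}v_i,\qquad N_i(v):=\sum_{k\sim i}v_k,\qquad \partial R:=\{j\notin R: j\sim i\text{ for some }i\in R\}.$$
We write $\|\cdot\|$ for the Euclidean norm and for the associated operator norm.

\begin{definition}[VRRW]
The vertex-reinforced random walk with initial local times $a_i>0$ moves from $X_n$ to a neighbor $j$ with conditional probability $Z_j(n)/N_{X_n}(Z(n))$, where $Z_j(n):=a_j+\sum_{m=1}^n\one_{\{X_m=j\}}$. We set $z(n):=Z(n)/n$.
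\end{definition}

Counting the visit at time $0$ as well amounts to increasing $a_{X_0}$ by one.

\begin{definition}[cVRRW, \cite{QT}]
Let $\TT(t)=(T_i(t))_{i\in V}$ record the time spent at each vertex during $[0,t]$. The continuous-time vertex-reinforced random walk with weights $W_i>0$ jumps to a neighbor $j$ of its position at rate $y_j(t):=W_je^{N_j(\TT(t))}$. When $G$ is finite, we set $D(t):=\sum_jy_j(t)$ and $\pi(t):=y(t)/D(t)$.
\end{definition}

\begin{proposition}[{\cite[Lemma 4.7]{T11}, \cite[Proposition 1.1]{QT}}]\label{mix}
If the weights $W_i$ are independent with laws $\operatorname{Gamma}(a_i,1)$, then the jump chain of the cVRRW is the VRRW with initial local times $(a_i)$.
\end{proposition}

A \emph{complete-like graph} consists of a complete graph $S=K_d$, $d\ge3$, and a finite, possibly empty, set $\partial S$ of leaves attached to it. Let $z^*$ be the uniform probability vector on $S$. Limic and Volkov \cite{LV} proved that $z(n)\to z^*$ a.s. They gave upper bounds on the error, of order $n^{-1/(d-1)}$ when $d\ge5$, and expected them to be close to the truth. The main theorem of Qin and Tarr\`es \cite[Theorem 1.2]{QT} says that, for the cVRRW with any weights, a.s.
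\begin{equation}\label{QTmain}
\pi(t)\to z^*\qquad\text{and}\qquad \TT(t)-tz^*\ \text{has a finite limit }\theta .
\end{equation}
Their estimates on the speed \cite[Theorems 1.5, 1.6 and Proposition 1.7]{QT} read as follows for the VRRW. If $d\ge4$, then $n^{1/(d-1)}\|z(n)-z^*\|$ converges a.s., but the limit is not shown to be positive. A lower bound is obtained when there are no leaves; it loses a factor $n^{\varepsilon}$ and holds with positive probability. If $d=3$, the error is $O(n^{-1/2+\varepsilon})$. On $K_3$ it is $o(n^{-1/2}(\log n)^{1/2+\varepsilon})$ but not $O(n^{-1/2}(\log n)^{1/2})$.

Our first result gives the exact order of the error in both limits of \eqref{QTmain}. Let $\HH:=\{u\in\RR^d:\sum_ru_r=0\}$, and let $P$ be the orthogonal projection of $\RR^d$ onto $\HH$. On a complete-like graph we identify $\RR^d$ with the vectors supported by $S$.

\begin{theorem}\label{thmc}
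Consider a cVRRW with arbitrary weights on a complete-like graph. Let $\Delta(t)$ denote either $\pi(t)-z^*$ or $-\frac1d(\TT(t)-tz^*-\theta)$.
\begin{enumerate}
\item If $d\ge4$, then $e^{t/d}\Delta(t)$ converges a.s. The limit has a density on $\HH$, and so is a.s. non-zero.
\item If $d=3$ and $\partial S\ne\emptyset$, then $t^{-1}e^{t/3}\Delta(t)$ converges a.s. to a non-zero limit.
\item If $G=K_3$ and $\sigma^2:=\frac2{81}(W_1W_2W_3)^{-1/3}$, then
$$\frac{e^{t/3}}{\sqrt t}\Delta(t)\Rightarrow\cN(0,\sigma^2P),\qquad \limsup_{t\to\infty}\frac{e^{t/3}\|\Delta(t)\|}{\sqrt{2t\log\log t}}=\sigma\quad\text{a.s.}$$
\end{enumerate}
\end{theorem}

In discrete time we obtain the following.

\begin{theorem}\label{thmd}
Consider a VRRW on a complete-like graph.
\begin{enumerate}
\item If $d\ge4$, then $n^{1/(d-1)}(z(n)-z^*)$ converges a.s. to a vector $\xi$ which has a density on $\HH$. Moreover, let $Q_i(s):=\frac1d\prod_{k\in S\setminus\{i\}}(s-d\xi_k)$ and, for large $n$, let $s_n$ be the largest real solution of $\sum_{i\in S}Q_i(s)=n$. Then
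\begin{equation}\label{expansion}
\Big(\frac{Z_i(n)-Q_i(s_n)}{\sqrt n}\Big)_{i\in S}\Rightarrow\cN\Big(0,\frac{(d-1)(d-2)}{d^2(d-3)}P\Big).
\end{equation}
\item If $d=3$ and $\partial S\ne\emptyset$, let $L_i$ be the limit of $n^{-1/2}$ times the number of visits to the leaves of $i\in S$. Then a.s.
$$\lim_{n\to\infty}\frac{\sqrt n}{\log n}(z(n)-z^*)=\frac12PL\ne0 .$$
\item If $G=K_3$, then
$$\sqrt{\frac n{\log n}}(z(n)-z^*)\Rightarrow\cN\Big(0,\frac P9\Big),\qquad\limsup_{n\to\infty}\frac{\sqrt n\,\|z(n)-z^*\|}{\sqrt{2\log n\log\log\log n}}=\frac13\quad\text{a.s.}$$
\end{enumerate}
\end{theorem}

Apart from \eqref{expansion}, this is a special case of a theorem on arbitrary graphs.

\begin{definition}[Traps]
Let $S=V_1\cup\dots\cup V_d$, $d\ge2$, be a finite set inducing a complete $d$-partite graph with parts $V_r$. Write $r(i)$ for the part containing $i$, and put $h:=1-1/d$. Let $\Lambda_S$ be the set of probability vectors $x$ with support $S$ such that
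$$x(V_r)=1/d\quad(1\le r\le d),\qquad N_j(x)<h\quad(j\in\partial S).$$
We call $S$ a \emph{trap} if $\Lambda_S\neq\emptyset$. Let $\cE_S$ be the event that the VRRW eventually stays in $S\cup\partial S$ and that $z(n)$, restricted to $S\cup\partial S$, converges to some $x\in\Lambda_S$.
\end{definition}

The points of $\Lambda_S$ are the strictly stable equilibria of Bena\"{\i}m and Tarr\`es \cite{BT}. Extending work of Volkov \cite{V}, they showed that $\PP(\cE_S)>0$ for every trap of a graph of bounded degree. They also obtained the asymptotics $Z_j(n)\sim C_jn^{\alpha_j}$ below on an event of positive probability.

Vectors are now indexed by $S\cup\partial S$. On $\cE_S$ define
$$\alpha_j:=\frac{N_j(x)}h\in(0,1),\qquad\alpha:=\max_{j\in\partial S}\alpha_j,\qquad\alpha_c:=\max\Big\{\frac12,\frac{d-2}{d-1}\Big\},$$
with $\alpha:=0$ if $\partial S=\emptyset$. For $u\in\RR^d$, let $x\star u$ be the vector equal to $d\,x_iu_{r(i)}$ at $i\in S$ and to $0$ on $\partial S$.

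A random vector \emph{has a density on an event $E$} if its law restricted to $E$ is absolutely continuous. The reference measure is Lebesgue measure on the relevant affine space; for $x$ this is the affine hull of $\Lambda_S$, which may be a point. We say that $U_n\to\cN(0,\Sigma)$ \emph{stably on $E$} if $\EE[\one_Fe^{\mathrm{i}v\cdot U_n}]\to\EE[\one_Fe^{-v\cdot\Sigma v/2}]$ for all $v$ and all events $F\subset E$. Here $\Sigma$ may be random.

\begin{theorem}\label{thmg}
Let $S$ be a trap of $G$. Almost surely on $\cE_S$, the limits $C_j:=\lim_nn^{-\alpha_j}Z_j(n)$, $j\in\partial S$, exist in $(0,\infty)$. The pair $(x,C)$ has a density on $\cE_S$. Up to a null set, $\cE_S$ splits into the following cases, and each conclusion holds a.s., or stably, on the corresponding event.
\begin{enumerate}
\item $\alpha>\alpha_c$. Then $n^{1-\alpha}(z(n)-x)$ converges to a non-zero limit.
\item $\alpha=\alpha_c$ and $d\ge3$. Let $L_r$ be the sum of the $C_j$ over those $j$ adjacent to $V_r$ with $\alpha_j=\alpha_c$. Then
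$$\frac{n^{1/(d-1)}}{\log n}(z(n)-x)\to\frac{x\star PL}{d-1}\ne0 .$$
\item $\alpha<\alpha_c$ and $d\ge4$. Then $n^{1/(d-1)}(z(n)-x)\to x\star\xi$ for some $\xi\in\HH$, and $(x,C,\xi)$ has a density on this event. In particular the limit is non-zero.
\item $\alpha<\alpha_c$ and $d=3$. Let $\Sigma_{ik}:=x_ix_k(\one_{\{r(i)=r(k)\}}-\frac13)$ on $S\times S$, extended by zero. Then
$$\sqrt{\frac n{\log n}}(z(n)-x)\to\cN(0,\Sigma),\qquad\limsup_{n\to\infty}\frac{\sqrt n\,\|z(n)-x\|}{\sqrt{2\log n\log\log\log n}}=\|\Sigma\|^{1/2}.$$
\item $\alpha<\alpha_c$ and $d=2$. Let $\Sigma_{ik}:=x_i\one_{\{i=k\}}-2x_ix_k\one_{\{r(i)=r(k)\}}$ on $S\times S$, extended by zero. Then
$$\sqrt n\,(z(n)-x)\to\cN(0,\Sigma),\qquad\limsup_{n\to\infty}\frac{\sqrt n\,\|z(n)-x\|}{\sqrt{2\log\log n}}=\|\Sigma\|^{1/2}.$$
\end{enumerate}
In (iv) and (v), $\Sigma\ne0$ unless $G$ is a single edge.
\end{theorem}

We do not study the probability of $\cE_S$ here. It equals one when $G$ is a complete $d$-partite graph $S$ with leaves and $d\ge3$; see \cite[Section 4]{LV} and \cite[Theorem 1.4]{QT}. For the classical VRRW on $\ZZ$, Tarr\`es \cite{T04} proved that a.s. $\cE_S$ occurs for some random $S=\{k-1,k,k+1\}$. The boundary exponents are then $\alpha_\pm:=2x_{k\pm1}$, and $\alpha_-+\alpha_+=1$. Theorem \ref{thmg} therefore gives the following.

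\begin{corollary}
For the classical VRRW on $\ZZ$, the exponent $\alpha_-$ has a density on $(0,1)$, and $n^{\min(\alpha_-,\alpha_+)}\|z(n)-x\|$ converges a.s. to a positive finite limit.
\end{corollary}

\begin{remark}
The alternative between a Gaussian regime and an almost sure limit is familiar from urn models and stochastic approximation \cite{J,Zh}. The main difficulty here is to show that the almost sure limits do not vanish. We do this by proving that the asymptotic parameters of the walk have a joint density, although they fluctuate on different, random scales.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec2} relates the two time scales and proves three martingale lemmas, the last of which is a criterion for absolute continuity. Section \ref{sec3} recalls the averaging formula of \cite{QT}. In Section \ref{sec4} we study the cVRRW on a trap, prove that its limits have a density, and deduce Theorems \ref{thmc}, \ref{thmg} and \ref{thmd}, in this order.

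\section{Continuous-time embedding and martingale lemmas}\label{sec2}

\subsection{The embedding}
It is enough to prove Theorem \ref{thmg} when $V=S\cup\partial S$. Indeed, split $\cE_S$ according to the first time $m$ from which the walk stays in $S\cup\partial S$, and according to its path up to time $m$. On each of these countably many pieces, the law of $(X_{m+n})_{n\ge0}$ is dominated by that of the VRRW on the induced subgraph with initial local times $Z(m)$, because deleting the other vertices increases the remaining transition probabilities. Almost sure statements, absolute continuity and stable convergence all pass to a dominated measure. The shift of index changes $z(n)$ by $O(1/n)$ only.

From now on $V=S\cup B$ with $B:=\partial S$, and $X$ is a cVRRW with fixed weights. We also regard $y$, $D$ and $\pi$ as functions of $\TT\in\RR^V$. Some vertex has local time at least $t/|V|$, so
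\begin{equation}\label{Dlow}
D(t)\ge e^{t/|V|}\min_iW_i .
\end{equation}

Asymptotic notation is pathwise, with random constants. The symbol $\epsilon_t$ stands for any scalar, vector or matrix that is $O(e^{-ct})$ for some random $c>0$. We write $\tO(e^{ct})$ for a quantity that is $O(e^{(c+\varepsilon)t})$ for every $\varepsilon>0$. Finally, $\osc_tF:=\sup_{0\le s\le1}\|F(t+s)-F(t)\|$.

For an oriented edge $e=(i,m)$, let $\cM_e(t)$ be the number of jumps from $i$ to $m$ up to time $t$, minus $\int_0^ty_m\dd T_i$. These are orthogonal martingales with $\mathrm d\langle\cM_e\rangle=y_m\dd T_i$. An \emph{edge integral} is a martingale
$$M=\sum_e\int\varphi_e\dd\cM_e$$
whose integrands are predictable and bounded on bounded time intervals. Let $Y_m(t)$ count the jumps into $m$. Then
$$\hY_m:=Y_m-y_m+W_m=\sum_{i\sim m}\cM_{(i,m)}$$
are orthogonal edge integrals with brackets $y_m-W_m$.

We use the following law of the iterated logarithm \cite{St,Le}. A local martingale $M$ with bounded jumps converges a.s. on $\{\langle M\rangle_\infty<\infty\}$, and satisfies
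$$\limsup_{t\to\infty} \frac{M_t}{\sqrt{2\langle M\rangle_t\log\log\langle M\rangle_t}}=1$$
a.s. on the complement. Now let $M$ be a vector-valued edge integral. Suppose that on some event its integrands are bounded and $\langle M\rangle_t/A_t\to\Sigma$, with $A_t\uparrow\infty$. Truncate the integrands at an integer level and apply the law to rational linear combinations of the coordinates. This gives, a.s. on that event and for all matrices $J$,
\begin{equation}\label{LIL}
\limsup_{t\to\infty}\frac{\|JM_t\|}{\sqrt{2A_t\log\log A_t}}=\|J\Sigma J^\top\|^{1/2}.
\end{equation}

Let $\eta_n$ be the $n$-th jump time, so that the jump chain has $Z(n)=a+Y(\eta_n)$. Since $\hY=O(\sqrt{D\log\log D})$, we have
\begin{equation}\label{transfer}
D(\eta_n)=n+O(\sqrt{n\log\log n}),\qquad z(n)=\pi(\eta_n)+O\Big(\sqrt{\frac{\log\log n}{n}}\Big).
\end{equation}
The total number of jumps has compensator $D(t)-D(0)$. Hence the increments of $D(\eta_n)$ are i.i.d. exponential, and
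\begin{equation}\label{gaps}
D(\eta_{n+1})-D(\eta_n)=O(\log n).
\end{equation}
In particular, $\cE_S$ coincides a.s. with
$$\cE:=\{\pi(t)\text{ converges to some }x\in\Lambda_S\}.$$

\subsection{Three martingale lemmas}

\begin{lemma}\label{growth}
Let $M$ be an edge integral. Almost surely, for every real $c$, the bound $\osc_t\langle M\rangle=\tO(e^{2ct})$ implies $\osc_tM=\tO(e^{ct})$.
\end{lemma}
\begin{proof}
For rational $c'>c$, the martingale $\int e^{-c's}\dd M_s$ has a finite bracket and is therefore bounded. Integration by parts gives $\osc_tM=O(e^{c't})$.
\end{proof}

The next lemma is the usual martingale central limit theorem, localized to an event. Its proof follows \cite[Chapter 3]{HH}.

\begin{lemma}\label{CLT}
Let $M^n$ be real edge integrals with integrands $\varphi^n_e$. Suppose that, a.s. on an event $E$, $\langle M^n\rangle_\infty\to\sigma^2<\infty$ and $\sup_{e,t}|\varphi_e^n(t)|\to0$. Then $M^n_\infty\to\cN(0,\sigma^2)$ stably on $E$.
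\end{lemma}
\begin{proof}
Choose constants $\varepsilon_n\downarrow0$ such that $\PP(E,\ \sup|\varphi^n_e|>\varepsilon_n)\to0$, and fix $L>0$. Replace $\varphi^n_e(t)$ by $0$ whenever $|\varphi^n_e(t)|>\varepsilon_n$ or $\langle M^n\rangle_t>L$. On $E\cap\{\sigma^2<L\}$ this changes nothing, outside an event whose probability tends to $0$.

The process $\mathcal Z^n:=\exp(\mathrm iM^n+\langle M^n\rangle/2)$ is now bounded by $e^{L/2}$. By It\^o's formula it is a martingale plus a process of total variation at most $Le^{L/2}\varepsilon_n$. Also $\mathcal Z^n_s\to1$ in probability for each fixed $s$. Thus $\EE[\Phi\mathcal Z^n_\infty]\to\EE\Phi$ for every bounded $\Phi$ determined by the past at a finite time, and by approximation for every integrable $\Phi$. Take $\Phi=\one_Fe^{-\sigma^2/2}$ with $F\subset E\cap\{\sigma^2<L\}$, let $L\to\infty$, and apply the result to the multiples of $M^n$.
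\end{proof}

The third lemma combines Lindeberg's replacement method with an idea used for stochastic differential equations in \cite{FP,DR}: a density can be obtained by replacing the last part of the noise with a Gaussian variable.

\begin{lemma}\label{density}
Let $M$ be a vector-valued edge integral with integrands $\varphi_e$, and let $(\Xi_n)$ be an adapted sequence of the same dimension. Suppose that, a.s. on an event $E$, there are a diagonal matrix $K$ with diagonal entries larger than $1$ and a positive definite matrix $\Sigma$, both possibly random, such that
\begin{enumerate}[label=(\alph*)]
\item $K^n(\Xi_{n+1}-\Xi_n-M_{n+1}+M_n)=\epsilon_n$;
\item $K^n(\langle M\rangle_{n+1}-\langle M\rangle_n)K^n=\Sigma+\epsilon_n$;
\item $\sup_{n\le t\le n+1}\max_e\|K^n\varphi_e(t)\|=\epsilon_n$.
\end{enumerate}
Then $\Xi_n$ converges a.s. on $E$, and its limit $\Xi$ has a density on $E$.
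\end{lemma}
\begin{proof}
Convergence follows from (a), (b) and Lemma \ref{growth}.

We first build an adapted forecast of the remaining variance. Put $A_n:=\langle M\rangle_n-\langle M\rangle_{n-1}$, let $J_n$ be the diagonal matrix with entries $\sqrt{(A_n)_{kk}/(A_{n-1})_{kk}}$, and set
$$\Gamma_n:=\sum_{l\ge1}J_n^lA_nJ_n^l .$$
If this does not define a positive definite matrix, set $\Gamma_n:=I$. On $E$, (b) gives $J_n=K^{-1}+\epsilon_n$. Hence
$$K^n\Gamma_nK^n=\Sigma'+\epsilon_n,\qquad\text{where }\Sigma':=\sum_{l\ge0}K^{-l}\Sigma K^{-l}=\Sigma+K^{-1}\Sigma'K^{-1}.$$

For $n\le t<n+1$ define
$$\Xi_t:=\Xi_n+M_t-M_n,\qquad\Gamma_t:=\Gamma_n-(\langle M\rangle_t-\langle M\rangle_n),$$
and let $\nu_t:=\cN(\Xi_t,\Gamma_t)$ whenever $\Gamma_t$ is positive definite. On $E$, both $K^n\Gamma_{(n+1)-}K^n$ and $K^n\Gamma_{n+1}K^n$ equal $K^{-1}\Sigma'K^{-1}+\epsilon_n$. So $K^n\Gamma_tK^n$ is bounded below by a fixed positive definite matrix for $n\le t<n+1$ and $n$ large. The total variation distance between Gaussian laws is invariant under affine bijections and locally Lipschitz in the parameters. Therefore (a), (b) and (c) give, on $E$,
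$$\|\nu_{n+1}-\nu_{(n+1)-}\|_{TV}=\epsilon_n,\qquad\sum_e\int_n^{n+1}\|\Gamma_t^{-1/2}\varphi_e(t)\|^3\dd\langle\cM_e\rangle_t=\epsilon_n .$$

Fix $\varepsilon>0$ and an integer $s$. Let $\tau$ be the first time $t\ge s$ at which either the least eigenvalue of $\Gamma_t$ is at most $e^{-t^2}$, or
$$\sum_{s<n\le t}\|\nu_n-\nu_{n-}\|_{TV}+\sum_e\int_s^t\|\Gamma^{-1/2}\varphi_e\|^3\dd\langle\cM_e\rangle\ge\varepsilon .$$
The preceding estimates show that $\PP(E,\ \tau<\infty)\to0$ as $s\to\infty$.

Let $\Phi$ be continuous with values in $[0,1]$, and put $U(w,\Gamma):=\int\Phi\dd\cN(w,\Gamma)$. This function solves the heat equation $\partial_\Gamma U=\frac12\nabla_w^2U$. Its third derivative in a direction $\varphi$ is at most $c\|\Gamma^{-1/2}\varphi\|^3$ in absolute value, where $c$ depends only on the dimension. Between integer times, It\^o's formula shows that $\nu_t(\Phi)=U(\Xi_t,\Gamma_t)$ is a local martingale plus the drift
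$$\sum_e\int\Big[U(\Xi_t+\varphi_e,\Gamma_t)-U-\varphi_e\cdot\nabla_wU-\tfrac12\varphi_e\cdot\nabla_w^2U\,\varphi_e\Big]\dd\langle\cM_e\rangle_t .$$
Stop $\nu_t(\Phi)$ at $\tau$, omitting the reset at time $\tau$ if $\tau$ is an integer larger than $s$. The resulting process takes values in $[0,1]$, and is a martingale plus a process of total variation at most $c'\varepsilon$, with $c'$ depending only on the dimension. On $E\cap\{\tau=\infty\}$ it converges to $\Phi(\Xi)$ along the integers. Thus
$$\EE[\Phi(\Xi);E,\ \tau=\infty]\le\EE\,\nu_s(\Phi)+c'\varepsilon .$$
Let $\Phi$ decrease to the indicator of a compact Lebesgue-null set $\mathcal K$. Since $\nu_s(\mathcal K)=0$, we get
$$\PP(E,\ \Xi\in\mathcal K)\le c'\varepsilon+\PP(E,\ \tau<\infty).$$
Let $s\to\infty$, then $\varepsilon\to0$, and conclude by inner regularity.
\end{proof}

\section{Averaging by a frozen Markov jump process}\label{sec3}

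We average the motion of the walk by means of a Poisson equation, as in \cite{B,ST,QT}. For a probability vector $p$ which is positive on $S$, consider the generator
$$(\ell(p)g)_i:=\sum_{m\sim i}p_m(g_m-g_i).$$
The set $S$ is connected and every vertex has a neighbor in it. So the support of $p$ is the only closed class, and $p$ is the stationary law. The matrix
$$q(p):=-\int_0^\infty(e^{s\ell(p)}-\one p^\top)\dd s=(\ell(p)-\one p^\top)^{-1}+\one p^\top$$
satisfies $\ell q=q\ell=I-\one p^\top$. It is rational in $p$, with no poles at the points under consideration. If $p_j=0$, the chain never enters $j$, and so $q_{ij}(p)=-\one_{\{i=j\}}/N_j(p)$. Consequently, near any point of $\Lambda_S$,
\begin{equation}\label{qB}
q_{ij}(p)=-\frac{\one_{\{i=j\}}}{N_j(p)}+O(p_j),\qquad i\in V,\ j\in B.
\end{equation}

For a smooth function $f$ of $\TT$, write $\partial_k:=\partial/\partial T_k$, $f(t):=f(\TT(t))$, and
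$$g^f:=D^{-1}q(\pi)\nabla f .$$
The following is \cite[Proposition 3.3]{QT}. It is It\^o's formula for $g^f_{X_t}(\TT(t))$, combined with the identity $D(\ell(\pi)g^f)_i=\partial_if-\pi\cdot\nabla f$.

\begin{proposition}
We have
\begin{equation}\label{avg}
f(t)=f(0)+\int_0^t\pi\cdot\nabla f\dd s+M_f(t)+R_f(t),
\end{equation}
where $M_f$ is the edge integral with integrands $\varphi_{(i,m)}=g^f_i-g^f_m$, and
$$R_f(t)=g^f_{X_t}(t)-g^f_{X_0}(0)-\int_0^t(\partial_{X_s}g^f_{X_s})(s)\dd s .$$
\end{proposition}

Let $|f|_t:=\|\nabla f(t)\|+\|\nabla^2f(t)\|$. The derivatives of $\pi$ and of $\log D$ are bounded. Hence, on $\cE$,
\begin{equation}\label{gbound}
\|g^f\|+\|\nabla g^f\|=O\Big(\frac{|f|_t}D\Big),\qquad\frac{\mathrm d\langle M_f\rangle}{\mathrm dt}=O\Big(\frac{|f|_t^2}D\Big).
\end{equation}
Also $\partial_k\pi_i=\pi_i(\one_{\{i\sim k\}}-N_k(\pi))$. So, for $f=\phi(\pi)$, the drift $\pi\cdot\nabla f$ is the derivative $\dot\phi(\pi)$ of $\phi$ along the replicator equation
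\begin{equation}\label{rep}
\dot p_i=p_i\Big(N_i(p)-\sum_kp_kN_k(p)\Big).
\end{equation}

\section{Proofs of the main results}\label{sec4}

Unless stated otherwise, all asymptotic relations in this section hold a.s. on $\cE$. We put
$$\mu_k(x):=h-N_k(x),\qquad \mu:=h(1-\alpha).$$
Thus $\mu_k=0$ on $S$ and $0<\mu_k<h$ on $B$. Moreover $\mu=\min_{j\in B}\mu_j$ if $B\ne\emptyset$, and $\mu=h$ otherwise.

\subsection{cVRRW on a trap}
Near $\Lambda_S$ we use the analytic coordinates
$$\bar p_i:=\frac{p_i}{d\,p(V_{r(i)})}\quad(i\in S),\qquad b:=(p_j)_{j\in B},\qquad\delta:=P(\log p(V_r))_{r\le d}.$$
We extend $\bar p$ by zero on $B$. The inverse change of coordinates is
\begin{equation}\label{chart}
p_i=(1-b(B))\,\bar p_i\,\frac{d\,e^{\delta_{r(i)}}}{\sum_re^{\delta_r}},\qquad i\in S.
\end{equation}
For $j\in B$, let $\rho_j(\bar p)\in\RR^d$ have entries $d\sum_{i\in V_r,\,i\sim j}\bar p_i$. For $i\in V_r$ we have $N_i(p)=p(S)-p(V_r)+\sum_{j\in B,\,j\sim i}b_j$. Hence \eqref{rep} becomes
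\begin{equation}\label{ode}
\begin{gathered}
\dot{\bar p}=O(\|b\|),\qquad\dot b_j=b_j\big(-\mu_j(\bar p)+O(\|b\|+\|\delta\|)\big),\\
\dot\delta=-\frac\delta d+\sum_{j\in B}b_jP\rho_j(\bar p)+O\big(\|\delta\|(\|b\|+\|\delta\|)\big).
\end{gathered}
\end{equation}
We write $(\bar\pi,b,\delta)$ for the coordinates of $\pi$. With $\tW_i:=W_i\exp(\sum_{j\in B,\,j\sim i}T_j)$, we have $y_i=\tW_ie^{\TT(S)-\TT(V_r)}$ for $i\in V_r$. Therefore
\begin{equation}\label{exact}
\bar\pi_i=\frac{\tW_i}{d\,\tW(V_{r(i)})},\qquad\delta=P\big(\log\tW(V_r)-\TT(V_r)\big)_{r\le d}.
\end{equation}

\begin{proposition}\label{first}
There is a random vector $\theta$ such that $\TT(t)=tx+\theta+\epsilon_t$. Put $\kappa:=\sum_{i\in S}W_ie^{N_i(\theta)}$ and $c_k:=W_ke^{N_k(\theta)}/\kappa$. Then
\begin{equation}\label{piasy}
D(t)=\kappa e^{ht}(1+\epsilon_t),\qquad\pi_k(t)=c_ke^{-\mu_kt}(1+\epsilon_t)\quad(k\in V).
\end{equation}
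Moreover, for $j\in B$, $k\in V$ and every real $c$,
\begin{equation}\label{occ}
\theta_j-T_j(t)=(1+\epsilon_t)\frac{\pi_j(t)}{\mu_j},\qquad\int_t^{t+1}e^{cs}\,\frac{\mathrm dT_k(s)}{\pi_k(s)}=(1+\epsilon_t)\int_t^{t+1}e^{cs}\dd s .
\end{equation}
\end{proposition}
\begin{proof}
If $|f|_t=O(1)$, then $M_f+R_f$ converges exponentially fast, by \eqref{Dlow}, \eqref{gbound} and Lemma \ref{growth}. Taking $f=T_k$, we see that $\TT(t)-\int_0^t\pi\dd s$ converges exponentially fast. Hence $\TT(t)/t\to x$, and $\pi_j(t)=e^{-(\mu_j+o(1))t}$ for $j\in B$. So $b=\epsilon_t$, each $T_j$ with $j\in B$ converges exponentially fast, and $\bar\pi=x+\epsilon_t$ by \eqref{exact}.

Now take $f=\delta$. We obtain $\delta=\tilde\delta+\epsilon_t$, where $\tilde\delta$ is a primitive of the drift. By \eqref{ode},
$$\tilde\delta'=-\tilde\delta/d+o(\|\tilde\delta\|)+\epsilon_t .$$
Gr\"onwall's lemma gives $\delta=\epsilon_t$. Thus $\pi=x+\epsilon_t$ and $\TT(t)=tx+\theta+\epsilon_t$, which implies \eqref{piasy}.

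Both parts of \eqref{occ} follow from \eqref{piasy}, by summation and by integration by parts respectively, once we know that
\begin{equation}\label{osc}
\osc_t\Big(T_k-\int_0^\cdot\pi_k\dd s\Big)=\pi_k(t)\epsilon_t .
\end{equation}
For $k\in S$ this has already been shown. Let $k=j\in B$. The number of jumps out of $j$ is $Y_j+O(1)\sim y_j\to\infty$, and it is asymptotic to its compensator $\int N_j(y)\dd T_j$. Since $N_j(y)\sim N_j(x)D$, it follows that $\osc_tT_j=O(\pi_j(t))$. For $f=T_j$, \eqref{qB} gives
$$\mathrm d\langle M_f\rangle=O(D^{-1})(\mathrm dT_j+\pi_j\dd t).$$
By Lemma \ref{growth}, $\osc_tM_f=\tO(e^{-(h+\mu_j)t/2})$, while $\osc_tR_f=O(e^{-ht})$. As $\mu_j<h$, this proves \eqref{osc}.
\end{proof}

We say that a real function $f$ has \emph{exponent} $\gamma$ and \emph{profile} $w=(w_e)$ if, for each oriented edge $e=(i,m)$,
$$\sqrt{D\pi_i\pi_m}\,(g^f_i-g^f_m)=e^{-\gamma t}(w_e+\epsilon_t).$$
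Both $\gamma$ and $w$ may be random. Recall that $\mathrm d\langle\cM_e\rangle=D\pi_i\pi_m\dd T_i/\pi_i$. By \eqref{occ}, two functions $f,f'$ with exponents $\gamma,\gamma'$ and profiles $w,w'$ satisfy
\begin{equation}\label{bracket}
\langle M_f,M_{f'}\rangle_{t+1}-\langle M_f,M_{f'}\rangle_t=(w\cdot w'+\epsilon_t)\int_t^{t+1}e^{-(\gamma+\gamma')s}\dd s .
\end{equation}

\begin{lemma}\label{profile}
\leavevmode
\begin{enumerate}[label=(\Alph*)]
\item Suppose that $|f|_t=\tO(e^{ct})$ and $\partial_if=e^{ct}(v_i+\epsilon_t)$ for $i\in S$. Then $f$ has exponent $\gamma=h/2-c$. Its profile $w$ is supported by the edges within $S$, depends linearly on $v\in\RR^S$, and vanishes only if $v$ is constant. If $v_i=u_{r(i)}$ with $u\in\HH$, then $\|w\|^2=2\|u\|^2/(d\kappa)$.
\item Let $j\in B$. Suppose that $|f|_t=O(1)$ and $\partial_kf=\one_{\{k=j\}}+O(\pi_j)$ for all $k\in V$. Then $f$ has exponent $\gamma=(h+\mu_j)/2$. Its profile is non-zero and is supported by the edges between $j$ and $S$.
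\end{enumerate}
In both cases, $g^f$ and $\osc_tR_f$ are $e^{-\gamma t}\epsilon_t$.
\end{lemma}
\begin{proof}
(A) Extend $v$ by zero on $B$. By \eqref{qB}, $Dg^f_i=e^{ct}((q(x)v)_i+\epsilon_t)$ for $i\in S$. On an edge meeting $B$ we have $\sqrt{\pi_i\pi_m}=\epsilon_t$. So the profile vanishes on these edges, and for adjacent $i,m\in S$,
$$w_{(i,m)}=\sqrt{x_ix_m/\kappa}\,\big((q(x)v)_i-(q(x)v)_m\big).$$
If $w=0$, then $q(x)v$ is constant on $S$. Hence $v-(x\cdot v)\one=\ell(x)q(x)v$ vanishes on $S$.

If $v_i=u_{r(i)}$ with $u\in\HH$, then $x\cdot v=0$ and $\ell(x)v=-v$ on $S$. The rows of $q(x)$ indexed by $S$ are supported by $S$, so $q(x)v=-v$ on $S$. Therefore
$$\|w\|^2=\frac1{\kappa d^2}\sum_{r,r'}(u_r-u_{r'})^2=\frac{2\|u\|^2}{d\kappa}.$$

(B) By \eqref{qB}, $Dg^f_i=-\one_{\{i=j\}}/N_j(\pi)+O(\pi_j)$. Thus, for $m\sim j$,
$$w_{(m,j)}=-w_{(j,m)}=\sqrt{c_jx_m/\kappa}\,/N_j(x).$$
On the other edges the quantity defining the profile is $O(\pi_j/\sqrt D)=e^{-\gamma t}\epsilon_t$.

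The last assertion follows from \eqref{gbound}, since $\gamma<h-c$ in case (A) and $\gamma<h$ in case (B).
\end{proof}

\subsection{Absolute continuity of the limits}
To apply Lemma \ref{density}, we need functions of $\TT$ whose drift vanishes exactly. They come from the following lemma on the equation \eqref{rep}.

\begin{lemma}\label{normal}
In a neighborhood of any $x^0\in\Lambda_S$ there are analytic functions $\chi_i,\psi_i$ $(i\in S)$ and $\psi_j$ $(j\in B)$ such that
$$\dot\chi_i=0,\qquad\dot\psi_i=d\chi_i\,p(V_{r(i)})-p_i,\qquad\dot\psi_j=-p_j .$$
The functions $\chi_i-\bar p_i$ and $\psi_i$ vanish on $\{b=0\}$, and $\psi_j$ vanishes on $\{b_j=0\}$.

If $\mu_j(x^0)>1/d$ for all $j\in B$, there is also an analytic $\HH$-valued function $\hat\delta$ whose derivative along \eqref{rep} is $-\hat\delta/d$, and such that $\hat\delta=\delta+O(\|b\|+\|\delta\|^2)$.
\end{lemma}
\begin{proof}
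Consider \eqref{ode} for complex initial data near $x^0$ and real time $s\ge0$. The set $\{b=0,\delta=0\}$ consists of equilibria. The linearization in $(b,\delta)$ at $x^0$ is block triangular, with eigenvalues $-\mu_j(x^0)$ and $-1/d$. Let $-\lambda$ be the largest of them, and fix a small $\varepsilon>0$.

Variation of constants and the usual continuity argument show that solutions starting close enough to $x^0$ exist for all $s\ge0$, stay close to $x^0$, and satisfy
\begin{gather*}
\|b(s)\|+\|\delta(s)\|\le ce^{-(\lambda-\varepsilon)s}(\|b(0)\|+\|\delta(0)\|),\\
|b_j(s)|\le e^{-(\mu_j(x^0)-\varepsilon)s}|b_j(0)|.
\end{gather*}
As functions of the initial point, define
$$\chi_i:=\lim_{s\to\infty}\bar p_i(s),\qquad\psi_i:=\int_0^\infty d\,p(s)(V_{r(i)})\,(\bar p_i(s)-\chi_i)\dd s,\qquad\psi_j:=\int_0^\infty b_j(s)\dd s .$$
The limit and the integrals converge uniformly, so these functions are holomorphic. The stated identities follow from the flow property and from $\dot{\bar p}=O(\|b\|)$.

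Under the extra assumption, $\lambda=1/d$. Define
$$\hat\delta:=\lim_{s\to\infty}e^{s/d}\delta(s)=\delta(0)+\int_0^\infty e^{s/d}\big(\dot\delta(s)+\delta(s)/d\big)\dd s .$$
The integrand is $e^{s/d}O(\|b(s)\|+\|\delta(s)\|^2)$. For small $\varepsilon$, the integral therefore converges uniformly and is $O(\|b(0)\|+\|\delta(0)\|^2)$.
\end{proof}

Let $S'$ be obtained from $S$ by deleting one vertex from each part. Define $\vartheta\in\RR^{B\cup S'}$ by
$$\vartheta_j:=\theta_j\quad(j\in B),\qquad\vartheta_i:=\theta_i-d\,x_i\,\theta(V_{r(i)})\quad(i\in S').$$

\begin{proposition}\label{ac}
For any weights, $\vartheta$ has a density on $\cE$. If $d\ge4$, then $\zeta:=\lim_te^{t/d}\delta(t)\in\HH$ exists a.s. on $\cE\cap\{\mu>1/d\}$, and $(\vartheta,\zeta)$ has a density on that event.
\end{proposition}
\begin{proof}
By a countable covering, we may restrict to the event $E\subset\cE$ that $x$ lies in a relatively compact open part of a neighborhood given by Lemma \ref{normal}. We extend the functions of that lemma smoothly from this part to the whole simplex. Set
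\begin{align*}
F_j&:=T_j+\psi_j(\pi)&&(j\in B),\\
F_i&:=T_i-d\chi_i(\pi)\,\TT(V_{r(i)})+\psi_i(\pi)&&(i\in S'),\\
F^{(r)}&:=e^{\TT(V)/d}\,\hat\delta_r(\pi)&&(1\le r<d).
\end{align*}
The last family is used only for the second assertion. On $E$, each of these functions satisfies $\pi\cdot\nabla F=0$ at all large times. We now compute their profiles, using $\partial_k\pi_j=O(\pi_j)$.

Since $\psi_j$ is $b_j$ times an analytic function, $F_j$ satisfies (B) of Lemma \ref{profile}.

The $\TT$-derivatives of $\chi_i-\bar\pi_i$ and of $\psi_i$ are $O(\|b\|)$. By \eqref{exact}, $\partial_k\bar\pi=0$ for $k\in S$. So $F_i$ satisfies (A), with $c=0$ and $v=\one_{\{i\}}-d\,x_i\one_{V_{r(i)}}$.

The $\TT$-derivatives of the analytic function $\hat\delta-\delta$ are $O(\|b\|+\|\delta\|)$. By \eqref{exact}, $F^{(r)}$ satisfies (A), with $c=1/d$ and $v=\frac1d\one_S-\one_{V_r}$. Its exponent is $(d-3)/(2d)$, which is positive for $d\ge4$.

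The vectors $v$ just listed form, together with $\one_S$, a basis of $\RR^S$. The profiles of type (B) have supports disjoint from each other and from those of type (A). Hence all the profiles are linearly independent.

Enumerate the functions as $F=(F^l)$, with exponents $\gamma_l>0$ and profiles $w^l$. Apply Lemma \ref{density} with $\Xi_n=F(n)$, $M=M_F$ and $K=\operatorname{diag}(e^{\gamma_l})$. Conditions (a) and (c) follow from \eqref{avg} and the last assertion of Lemma \ref{profile}. By \eqref{bracket}, condition (b) holds with $\Sigma$ equal to the Gram matrix of the functions $s\mapsto e^{-\gamma_ls}w^l$ on $[0,1]$. This matrix is positive definite. Thus $\lim_nF(n)$ exists and has a density on $E$. By Lemma \ref{growth}, it is also the limit of $F(t)$ along real times.

It remains to identify this limit. By Proposition \ref{first}, $F_j\to\vartheta_j$ and $F_i\to\vartheta_i$. When $\mu>1/d$ we have $b=o(e^{-t/d})$. The convergence of $e^{t/d}\hat\delta$ then gives $\delta=O(e^{-t/d})$, and hence $e^{t/d}(\hat\delta-\delta)\to0$. So $F^{(r)}\to\zeta_r$.
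\end{proof}

\subsection{On the rate of convergence}
By \eqref{exact} and \eqref{occ}, $e^{\mu t}(\bar\pi-x)$ converges exponentially fast. With \eqref{chart} and \eqref{piasy}, this gives
\begin{equation}\label{split}
\pi(t)-x=\tfrac1d\,x\star\delta(t)+\epsilon_t\|\delta(t)\|+e^{-\mu t}(\omega+\epsilon_t),
\end{equation}
where $\omega$ is a random vector with $\omega_j=c_j\one_{\{\mu_j=\mu\}}$ for $j\in B$. Put
$$\beta:=\sum_{j\in B:\,\mu_j=\mu}c_jP\rho_j(x).$$

\begin{proposition}\label{rates}
\leavevmode
\begin{enumerate}
\item If $\mu<\min\{1/d,h/2\}$, then $e^{\mu t}(\pi(t)-x)$ converges to a non-zero limit.
\item If $d\ge3$ and $\mu=1/d$, then $t^{-1}e^{t/d}\delta(t)\to\beta$.
\item If $d=3$, there is an $\HH$-valued edge integral $M$ such that, on $\{\mu>1/3\}$, its integrands are $O(e^{-t/3})$ and
$$e^{t/3}\delta(t)=M_t+O(1),\qquad\frac{\langle M\rangle_t}t\to\frac2{3\kappa}P .$$
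\end{enumerate}
\end{proposition}
\begin{proof}
Let $f:=e^{\TT(V)/d}\delta$, so that $f(t)=e^{t/d}\delta(t)$. By \eqref{ode} and \eqref{avg},
$$f(t)=f(0)+\int_0^t\Big[e^{(1/d-\mu)s}(\beta+\epsilon_s)+\epsilon_s\|f(s)\|\Big]\dd s+M_f(t)+R_f(t).$$
For $u\in\HH$, the function $u\cdot f$ satisfies (A) with $c=1/d$ and $v_i=-u_{r(i)}$. Hence $\osc_t(M_f+R_f)=\tO(e^{(1/d-h/2)t})$. By Gr\"onwall's lemma,
$$f(t)=\tO(e^{\gamma_*t}),\qquad\gamma_*:=\max\{0,\ 1/d-\mu,\ 1/d-h/2\}.$$

In case (i), $\gamma_*=1/d-\mu$ is strictly larger than the other two terms. So $e^{\mu t}\delta(t)\to\beta/\gamma_*$. By \eqref{split}, $e^{\mu t}(\pi-x)$ converges, and its limit equals $c_j>0$ at any $j\in B$ with $\mu_j=\mu$.

In cases (ii) and (iii), $\gamma_*=0$. Thus $\int_0^t\epsilon_s\|f(s)\|\dd s$ converges, and so does $R_f$. By \eqref{bracket}, $\langle M_f\rangle_t=O(t)$, whence $M_f(t)=o(t)$. This proves (ii). For (iii) take $M=M_f$, and use \eqref{gbound}, \eqref{bracket} and Lemma \ref{profile}(A).
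\end{proof}

\begin{proof}[Proof of Theorem \ref{thmc}]
By \eqref{QTmain}, $\PP(\cE)=1$ and $x=z^*$. If there are leaves, then $\mu=(d-2)/d$; otherwise $\mu=h$. By \eqref{exact}, \eqref{occ} and $\TT(V)=t$, we have $\TT(t)-tz^*-\theta=-\delta(t)+O(e^{-\mu t})$. With \eqref{split}, this shows that for both choices of $\Delta$,
$$\Delta(t)=\tfrac1d\delta(t)+\epsilon_t\|\delta(t)\|+O(e^{-\mu t}).$$

(i) Here $\mu>1/d$, so $e^{t/d}\Delta(t)\to\zeta/d$. Proposition \ref{ac} applies.

(ii) Here $\mu=1/3$, so $t^{-1}e^{t/3}\Delta(t)\to\beta/3$. For a leaf $j$ of $i$ we have $c_j=W_je^{\theta_i}/\kappa$. Since $\delta\to0$, \eqref{exact} shows that $e^{\theta_i}/\tW_i(\infty)$ does not depend on $i\in S$. Hence $\beta=0$ exactly when the three numbers
$$W_i\Big(\sum_{j\in B,\,j\sim i}W_j\Big)\exp\Big(\sum_{j\in B,\,j\sim i}\theta_j\Big),\qquad i\in S,$$
coincide. This is impossible if some $i$ has no leaf. Otherwise it confines $(\theta_j)_{j\in B}$ to a proper affine subspace, which has probability zero by Proposition \ref{ac}.

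(iii) We have $e^{t/3}\Delta(t)=M_t/3+O(1)$ by Proposition \ref{rates}(iii). The identity $y_1y_2y_3=W_1W_2W_3e^{2t}$ gives $\kappa=3(W_1W_2W_3)^{1/3}$. Therefore $\langle M/3\rangle_t/t\to\sigma^2P$. Conclude by Lemma \ref{CLT} and \eqref{LIL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmg}]
Randomize the weights as in Proposition \ref{mix}. The preceding results hold conditionally on $W$. By \eqref{transfer} and \eqref{piasy}, $e^{h\eta_n}\sim n/\kappa$. Also $Y_j\sim y_j$ for $j\in B$, so $C_j$ exists and
\begin{equation}\label{Cj}
C_j=\kappa^{1-\alpha_j}c_j=W_je^{N_j(\theta)}\kappa^{-\alpha_j}.
\end{equation}
In case (iii) we have $\mu>1/d$. Then \eqref{split}, \eqref{transfer} and Proposition \ref{ac} give the stated convergence, with
\begin{equation}\label{xi}
\xi=\kappa^{1/(d-1)}\zeta/d .
\end{equation}

\emph{Densities.} Since $W$ has a density, Proposition \ref{ac} shows that $(W,\vartheta)$ has a density on $\cE$, and that $(W,\vartheta,\zeta)$ has one in case (iii). Let $W_S$ and $W_B$ be the restrictions of $W$. By \eqref{exact},
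$$x_i=\frac{\tW_i(\infty)}{d\,\tW(\infty)(V_{r(i)})},\qquad\tW_i(\infty)=W_i\exp\Big(\sum_{j\in B,\,j\sim i}\vartheta_j\Big),$$
and $\theta(V_r)-\log\tW(\infty)(V_r)$ does not depend on $r$. Together with $\theta(V)=0$ and the definition of $\vartheta$, this shows that $x$, $\theta$ and $\kappa$ are functions of $(W_S,\vartheta)$ alone.

For fixed $(W_S,\vartheta)$, the maps $W_B\mapsto C$ and $\zeta\mapsto\xi$ in \eqref{Cj} and \eqref{xi} are invertible and linear. For fixed $\vartheta$, the map $W_S\mapsto x$ is a submersion, so preimages of null sets are null. By Fubini's theorem, $(x,C)$ has a density on $\cE$, and $(x,C,\xi)$ has one in case (iii).

\emph{The critical value.} For $j\in B$, the affine function $N_j$ is constant on $\Lambda_S$ only if the neighbors of $j$ in $S$ form a union of parts. If it is not constant, then $\alpha_j\ne\alpha_c$ a.s., because $x$ has a density. For $d=2$ it cannot be constant, since $0<N_j(x)<1/2$. So the five cases are exhaustive. For $d\ge3$, a.s. every $j$ with $\alpha_j=\alpha_c$ is adjacent to all vertices of $d-2$ parts and to no other vertex of $S$.

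\emph{Case (i).} The condition $\alpha>\alpha_c$ is equivalent to $\mu<\min\{1/d,h/2\}$. Apply Proposition \ref{rates}(i). The error in \eqref{transfer} is negligible because $\alpha>1/2$.

\emph{Case (ii).} Here $\mu=1/d$. For each $j$ with $\alpha_j=\alpha_c$, the vector $\rho_j(x)$ is the indicator of the $d-2$ parts adjacent to $j$. By \eqref{Cj}, $\kappa^{1/(d-1)}\beta=PL$. Since $\eta_n\sim h^{-1}\log n$, the stated limit follows from Proposition \ref{rates}(ii), \eqref{split} and \eqref{transfer}. Each of these $\rho_j(x)$ is non-constant, so $PL$ is a non-trivial linear function of $C$. There are finitely many possibilities for this function, and $C$ has a density. Thus $PL\ne0$ a.s.

\emph{Case (iv).} By Proposition \ref{rates}(iii), \eqref{split} and \eqref{transfer},
$$\sqrt n\,(z(n)-x)=\frac{\sqrt\kappa}3\,x\star M_{\eta_n}+O(\sqrt{\log\log n}),\qquad\frac{\kappa\langle M\rangle_{\eta_n}}{\log n}\to P .$$
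Apply Lemma \ref{CLT} to $u\cdot M_{\cdot\wedge\eta_n}/\sqrt{\log n}$ for $u\in\HH$. Stable convergence is preserved under a fixed random linear map, so the central limit theorem follows. By \eqref{gaps}, $M$ varies by $O(n^{-1/2}\log n)$ on $[\eta_n,\eta_{n+1})$. Hence \eqref{LIL} holds along the times $\eta_n$, which gives the upper limit.

\emph{Case (v).} Evaluate all processes at time $\eta_n$. We have $Y(B)=O(n^\alpha)$. Each part is entered only from the other part or from $B$, so $|Y(V_1)-Y(V_2)|\le Y(B)+1$. Thus $Y(V_r)=n/2+O(n^\alpha)$. Moreover $\bar\pi-x=O(n^{\alpha-1})$, so $y_i=2x_iy(V_r)+O(n^\alpha)$ for $i\in V_r$. It follows that
$$Z_i(n)-nx_i=\hY_i-2x_i\hY(V_r)+O(n^\alpha),\qquad i\in V_r,$$
where $\alpha<1/2$. The martingales $\hY_i$ are orthogonal, have unit jumps, and satisfy $\langle\hY_i\rangle/D\to x_i$. The linear map in the last display transforms the covariance $\operatorname{diag}(x)$ into $\Sigma$. Both assertions now follow from Lemma \ref{CLT}, \eqref{LIL} and \eqref{gaps}.

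Finally, $\Sigma=0$ only if $d=2$ and both parts are singletons. The definition of a trap then forces $\partial S=\emptyset$, so $G$ is a single edge.
\end{proof}

\begin{remark}
Averaging over the weights is used in case (ii). On the prism $K_3\times K_2$ with unit weights, $y_iy_{i'}=e^t$ for each of the three rungs $\{i,i'\}$. If $S$ is one of the two triangles, this forces $\beta=0$ on $\cE$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmd}]
Here $\PP(\cE_S)=1$, $x=z^*$ and $z^*\star u=u$. Every leaf has $\alpha_j=1/(d-1)$. So all the assertions except \eqref{expansion} are given by cases (iii), (ii) and (iv) of Theorem \ref{thmg}.

To prove \eqref{expansion}, let $d\ge4$, so that $\mu>h/2>1/d$. For $i\in S$ put $U_i:=e^{T_i}/\tW_i$, and let $\bar U$ be the mean of the $U_i$. Then
$$y_i=\frac{e^{\TT(S)}}{U_i}=\Big(\prod_{k\in S}\tW_k\Big)\prod_{k\in S\setminus\{i\}}U_k,\qquad\delta=-P(\log U_i)_{i\in S}.$$
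By Proposition \ref{first}, $U_i=\lambda e^{t/d}(1+\epsilon_t)$ with a common random $\lambda>0$. Put
$$\varsigma:=\Big(d\prod_{k\in S}\tW_k(\infty)\Big)^{1/(d-1)},\qquad\text{so that}\quad\kappa=(\varsigma\lambda)^{d-1}.$$

Let $f:=PU$. We have $\pi\cdot\nabla U_i=\pi_iU_i-U_i\sum_{j\in B,\,j\sim i}\pi_j$, and $\pi_iU_i$ does not depend on $i$. Hence $\pi\cdot\nabla f=O(e^{(1/d-\mu)t})$. For $u\in\HH$, the function $u\cdot f$ satisfies (A) with $c=1/d$ and $v=\lambda u$. So $f$ converges, and
$$f(\infty)-f(t)=M_f(\infty)-M_f(t)+o(e^{(1/d-h/2)t}).$$
Since $f=-\bar U\delta+O(\bar U\|\delta\|^2)$, we have $f(\infty)=-\lambda\zeta$. By \eqref{xi}, $\varsigma f(\infty)=-d\xi$.

Now evaluate at time $\eta_n$, and set
$$s:=\varsigma\bar U\sim n^{1/(d-1)},\qquad\Theta:=\frac{M_f(\infty)-M_f(\eta_n)}{\bar U(\eta_n)}\in\HH .$$
By Lemma \ref{growth}, $\Theta=O(n^{-1/2+\varepsilon})$ for every $\varepsilon>0$. We have
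$$\varsigma U_k=s-d\xi_k-s\Theta_k+o(sn^{-1/2}),\qquad\tW_k=\tW_k(\infty)(1+o(n^{-1/2})).$$
Take the product over $k\ne i$. Using $\sum_k\Theta_k=0$ and $y_i=\frac nd(1+O(n^{-c}))$ for some $c>0$, we get
$$Z_i(n)=Q_i(s)+\frac nd\Theta_i+\hY_i+o(\sqrt n).$$
The leaves receive $O(n^{1/(d-1)})=o(\sqrt n)$ visits. Summing over $i\in S$ therefore gives
$$\sum_iQ_i(s_n)-\sum_iQ_i(s)=\hY(S)+o(\sqrt n).$$
Between $s$ and $s_n$ we have $Q_i'/\sum_kQ_k'=1/d+O(1/s)$. By the mean value theorem, $Q_i(s_n)-Q_i(s)=\hY(S)/d+o(\sqrt n)$. Thus, for $u\in\HH$,
$$\frac1{\sqrt n}\sum_{i\in S}u_i(Z_i(n)-Q_i(s_n))=\frac{u\cdot\hY(\eta_n)}{\sqrt n}+\frac{\sqrt n}d\,u\cdot\Theta+o(1).$$
The sum over $i\in S$ of $Z_i(n)-Q_i(s_n)$ is $o(\sqrt n)$, so it suffices to consider such $u$.

The two main terms on the right are edge integrals over the disjoint intervals $[0,\eta_n]$ and $(\eta_n,\infty)$. Their integrands are $O(n^{-1/2})$. The bracket of the first tends to $\|u\|^2/d$. By \eqref{bracket} and Lemma \ref{profile}(A), the bracket of the second is, up to $o(1)$,
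$$\frac{n}{d^2\lambda^2e^{2\eta_n/d}}\cdot\frac{2\lambda^2\|u\|^2}{d\kappa}\cdot\frac{e^{-(h-2/d)\eta_n}}{h-2/d}\ \longrightarrow\ \frac{2\|u\|^2}{d^2(d-3)}.$$
Since
$$\frac1d+\frac2{d^2(d-3)}=\frac{(d-1)(d-2)}{d^2(d-3)},$$
Lemma \ref{CLT} proves \eqref{expansion}.
\end{proof}

\end{document}
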